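\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=1.4in,vmargin=1.25in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
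\newcommand{\id}{\mathrm{id}}
\newcommand{\Mbar}{\overline M}

\title[Finite image in genus two implies weak integrality]{Finite image in genus two implies\\
weak integrality for modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We prove that a modular category that is not weakly integral has infinite
mapping class group image in every genus $g\ge2$, and that this image contains
a non-abelian free group. Genus two is optimal, and unitarity is not assumed.
We also show that finiteness of the braid group images on three strands, or of
the image in a single genus $g\ge3$, is equivalent to finiteness for all braid
groups and all labelled surfaces. In particular, property F is decidable for
modular categories.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a modular category over $\mathbb C$, and let $\Gamma_g$ be the
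mapping class group of a closed oriented surface of genus $g$. The
Reshetikhin--Turaev construction gives a projective representation
\[
\rho_g:\Gamma_g\longrightarrow\PGL(V_g).
\]
It also applies to surfaces with labelled points. In genus zero it gives the
action of the braid group $B_n$ on $X^{\otimes n}$, whose image we call
$G_{X,n}$. One says that $\C$ has \emph{property F} when all the groups
$G_{X,n}$ are finite, that it is \emph{weakly integral} when $\FP(\C)$ is an
integer, and that it is \emph{pseudo-unitary} when $\dim(\C)=\FP(\C)$.

\begin{problem}
For which $\C$ and which $g$ is the image of $\rho_g$ finite?
\end{problem}

In genus one the image is always finite \cite{NS}. In higher genus, infinite
images have been found one family at a time. Funar and Masbaum found them in
the $SU(2)$ theories \cite{Fu,Ma}; free subgroups and density results for
$SU(2)$ and $SO(3)$ followed in \cite{FK,LW}. Finite images are known for
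twisted doubles of finite groups \cite{Gu} and, more generally, for weakly
group-theoretical categories \cite{LR2}.

Naidu and Rowell conjectured that property F is equivalent to weak integrality
\cite{NR}, which suggests the same dividing line for surfaces. It was recently
shown that a modular category with property F is weakly integral
\cite{ABCPT,LR1}. It follows that, for any other modular category, $\rho_g$ has
infinite image once $g$ is large enough. The proof lets the number of strands
tend to infinity, and so gives no information in any particular genus. We solve
the problem, in every genus, for all categories that are not weakly integral.

\begin{theorem}\label{thm:main}
Let $\C$ be a modular category and let $g\ge2$.
\begin{enumerate}
\item If $\C$ is not weakly integral, then $\rho_g(\Gamma_g)$ contains a
non-abelian free group. In particular, it is infinite.
\item If $\C$ is not pseudo-unitary, then $\rho_g(\Gamma_g)$ is not relatively
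compact in $\PGL(V_g)$.
\end{enumerate}
\end{theorem}

Our second result shows that, from genus three on, the answer never depends on
the genus, and that it can be read off from three strands.

\begin{theorem}\label{thm:equiv}
For a modular category $\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G_{X,3}$ is finite for every object $X$.
\item[(b)] $\C$ has property F.
\item[(c)] $\rho_g$ has finite image for some $g\ge3$.
\item[(d)] The projective representation of every labelled surface has finite
image.
\end{enumerate}
\end{theorem}

We do not prove that weak integrality implies these conditions. By
Theorem~\ref{thm:equiv}, that statement is equivalent to the open half of the
Naidu--Rowell conjecture for modular categories. It holds for weakly
group-theoretical categories \cite{GN}, and no other weakly integral ones are
known \cite[Question~2]{ENO2}.

The arithmetic conclusion comes from the trace argument of \cite{ABCPT}, which
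places overlapping copies of a unitary operator on more and more strands. That
argument needs the braid images to be bounded, not finite, but it needs this on
every number of strands. A fixed surface has no room for so many strands. The
main step is therefore to show that boundedness spreads from one surface to all
braid groups. This has two parts. First, a curve in moduli space along which one
marked point moves degenerates to a union of moduli spaces of four-pointed
spheres, and boundedness can be tested on the degenerate curve. Second, a
surface of genus two sees only four-pointed spheres with labels of the form
$x^*,x,y,y^*$. To reach the other labels we integrate the harmonic metric to a
$3$-cocycle. This cocycle is always odd under duality, while boundedness in
genus two makes it even.

Section~\ref{sec:prelim} collects the facts we need about quantum
representations and harmonic metrics. Section~\ref{sec:trace} gives the trace
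argument for bounded images. Sections~\ref{sec:degen} and~\ref{sec:reflect}
carry out the two parts of the main step, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. Section~\ref{sec:higher} returns from braids to surfaces
and proves Theorem~\ref{thm:equiv}.

\medskip
\noindent\textbf{Relation to recent work:}
The trace bound and the saturation lemma of Section~\ref{sec:trace} are due, for
finite images, to Asher, Berean-Dutcher, C\'ordova, Parra-Martinez and Tuddenham
\cite{ABCPT}; Li and Ruan found the same method independently \cite{LR1}. Our
only change is to allow compact groups. Hodge theory was applied to quantum
representations by Deroin and Eynard \cite{DE} and by Godfard \cite{Go1,Go2}. We
use Godfard's semisimplicity theorem. The cocycle of Section~\ref{sec:reflect}
is an infinitesimal form of the deformation considered in \cite{Go1}, and the
idea of combining it with Ocneanu rigidity, as in
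Proposition~\ref{prop:solvable}, is his. Testing boundedness on the components
of a degenerate curve is a method from the study of the Shafarevich conjecture
\cite{LaR,Ka,Ey}. The use of four-holed spheres and of point-pushing subgroups
to find infinite images goes back to \cite{Ma} and \cite{KS} respectively.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\C$ is a modular category, which we take to be strict. We write $c$
for the braiding, $\theta$ for the twist, and $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. In
subscripts we abbreviate $X\otimes Y$ to $XY$.

\subsection{Quantum representations}\label{ssec:reps}
Let $\Sigma$ be a closed oriented surface of genus $g$ with $n$ marked points,
and let $\Gamma_{g,n}$ be its pure mapping class group. A labelling $\bx$ of the
points by simple objects determines a space $V_g(\bx)$ and a projective
representation $\rho_{g,\bx}$ of $\Gamma_{g,n}$ on it \cite[Chapter~IV]{Tu},
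\cite[Chapter~5]{BK}. In genus zero,
\[
V_0(x_1,\dots,x_n,w^*)=\Hom(w,x_1\otimes\cdots\otimes x_n),
\]
and the representation is the projectivised action of the pure braid group.

Cutting $\Sigma$ along a multicurve writes $V_g(\bx)$ as a direct sum, over the
labellings of the curves, of tensor products of the spaces of the pieces. Up to
an overall scalar, a mapping class supported in one piece acts on the
corresponding factor, and the Dehn twist about a curve labelled $y$ acts by
$\theta_y$. We refer to this as \emph{factorisation}. Taking the label $\one$
shows that a nonzero space stays nonzero when a handle is added.

By Vafa's theorem \cite[Theorem~3.1.19]{BK}, we may fix $N\ge1$ with
$\theta^N=\id$. Dehn twists, double braidings and full twists of strands then
act with order dividing $N$. We use the following theorem without further
mention.

\begin{theorem}[Godfard \cite{Go2}]
Every representation $\rho_{g,\bx}$ is semisimple.
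\end{theorem}

The Zariski closure of the image is therefore reductive, and the linear action
of $\Gamma_{g,n}$ on $\End(V_g(\bx))$ by conjugation is also semisimple.

\subsection{Galois conjugation and places}\label{ssec:places}
Fix a number field $\K\subset\mathbb C$ over which $\C$ and $\sqrt{\dim\C}$ are
defined \cite[\S2]{ENO}. All the representations above are then defined over
$\K$. For a field embedding $\sigma:\K\to\mathbb C$, the conjugate $\C^\sigma$ is
a modular category with the same fusion rules. Its global dimension is
$\sigma(\dim\C)$, and its representations are those of $\C$ with $\sigma$ applied
to the matrix entries.

A representation over a local field is \emph{bounded} if its image is relatively
compact. For a place $v$ of $\K$, \emph{bounded at $v$} means bounded over
$\K_v$. When no place is named, we mean the given embedding in $\mathbb C$. A
projective representation is bounded exactly when its conjugation action on
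matrices is. We need three elementary facts.
\begin{enumerate}
\item A finitely generated subgroup of $\GL_r(\K)$ that is bounded at every
place is finite.
\item A subset of $\GL_r(\K_v)$ on which $|\det|_v$ is constant is bounded if
its image in $\PGL_r(\K_v)$ is. This applies to any group generated by elements
of finite order.
\item A group generated by finitely many bounded normal subgroups is bounded,
since it is their product.
\end{enumerate}

\subsection{Four-point representations}\label{ssec:four}
For objects $X,Y,Z$, put
\[
a=c^2_{X,Y}\otimes\id_Z,\qquad b=\id_X\otimes c^2_{Y,Z}.
\]
For simple objects $x,y,z,w$, these two operators define an action of the free
group of rank two on $\Hom(w,x\otimes y\otimes z)$. We call it a
\emph{four-point representation}. Those on $\Hom(y,x^*\otimes x\otimes y)$ will
be called \emph{diagonal}.

A \emph{four-holed sphere} in $\Sigma$ is a component $S$ of the complement of a
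multicurve that has genus zero and four ends, marked points counting as ends.
Let $\Gamma_S\subseteq\Gamma_{g,n}$ be generated by the Dehn twists about curves
in $S$. It is generated by the twists about the ends and two further twists. On
each summand of the factorisation, the former act by roots of unity, and the
latter by $a$ and $b$ multiplied by roots of unity. Consequently, if all
four-point representations are bounded at $v$, then so is every group
$\rho_{g,\bx}(\Gamma_S)$. In the other direction we have the following.

\begin{lemma}\label{lem:restrict}
Suppose that $\rho_g(\Gamma_g)$ is finite, bounded at $v$, or virtually
solvable. If $g\ge3$, then every four-point representation has the same
property. If $g=2$, then every diagonal one does.
\end{lemma}

\begin{proof}
For $g\ge3$, choose $S$ with connected complement of genus $g-3$. If a labelling
of the four curves gives a nonzero space on $S$, it gives one on the complement,
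which is the mirror image of $S$ with handles added. So every four-point
representation occurs in the restriction of $\rho_g$ to $\Gamma_S$, up to
rescaling $a$ and $b$. For $g=2$, take $S$ to be the complement of two
non-separating curves. Then
\[
V_2=\bigoplus_{x,y}\Hom(\one,x^*\otimes x\otimes y\otimes y^*)
\cong\bigoplus_{x,y}\Hom(y,x^*\otimes x\otimes y).
\]
In both cases the property passes to the projective image on each summand. It
passes to the linear image because $a$ and $b$ have finite order.
\end{proof}

\subsection{Harmonic metrics}\label{ssec:harmonic}
Let $L$ be a semisimple complex local system on a smooth projective variety,
with flat connection $\nabla$. A Hermitian metric splits the connection as
$\nabla=D+\Psi$, where $D$ is unitary and $\Psi$ is a self-adjoint one-form with
values in $\End(L)$. By Corlette's theorem, $L$ has a \emph{harmonic} metric:
one for which the $(1,0)$-part $\phi$ of $\Psi$ satisfies $D\phi=0$ and
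$\phi\wedge\phi=0$. Conversely, a local system with a harmonic metric is an
orthogonal sum of irreducible ones, and on an irreducible one the metric is
unique up to a scalar \cite{Co}, \cite[\S1]{Si}.

It follows that $\Psi=\Psi_L$ depends only on $L$. It commutes with morphisms of
local systems and with pull-back along holomorphic or antiholomorphic maps, and
$\Psi_{L^\vee}=-\Psi_L^t$. It vanishes if and only if $L$ has bounded monodromy.
Writing $J$ for the complex structure, put
\[
\alpha_L=\Psi_L\circ J=i(\phi-\phi^\dagger).
\]
The equations for $\phi$ give $D\alpha_L=0$ and $[\Psi_L,\alpha_L]=0$, so
$\nabla\alpha_L=0$.

\begin{proposition}\label{prop:class}
Let $\Y$ be a smooth complex projective variety, $K$ a local field of
characteristic zero, and $\tau:\pi_1(\Y)\to\GL_r(K)$ a semisimple
representation. There is a class $\omega\in H^2(\Y,\mathbb R)$ with the following
property. For every morphism $h:C\to\Y$ from a smooth connected projective
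curve, $\deg h^*\omega\ge0$, with equality if and only if $h^*\tau$ is bounded.
\end{proposition}

\begin{proof}
If $K$ is archimedean, take the form $i\tr(\phi\wedge\phi^\dagger)$. It is closed
and semipositive, and its integral over $C$ vanishes exactly when
$\Psi_{h^*\tau}=h^*\Psi_\tau$ does. If $K$ is non-archimedean, we use the
reduction theorem of Katzarkov and Eyssidieux \cite{Ka},
\cite[Proposition~1.4.7]{Ey}; see also \cite{CDY}. It provides a morphism from
$\Y$ to a normal projective variety that contracts an irreducible subvariety if
and only if $\tau$ is bounded on the fundamental group of its normalisation.
Take $\omega$ to be the pull-back of an ample class.
\end{proof}

\subsection{The Frobenius--Perron object}\label{ssec:FP}
Write $\Tr$ for the categorical trace and $d_X=\Tr(\id_X)$. The numbers $d_X$ are
real, they are nonzero for simple $X$, and $|d_X|\le\FP(X)$; hence
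$\dim(\C)\le\FP(\C)$ \cite{ENO}. For $u\in\End(Z)$,
\begin{equation}\label{eq:trace}
\Tr(u)=\sum_{w\text{ simple}}d_w\tr\bigl(u|_{\Hom(w,Z)}\bigr).
\end{equation}
Put $S_{xy}=\Tr(c^2_{x,y})$. Every character of the fusion ring has the form
$y\mapsto S_{xy}/d_x$ for a simple object $x$, and $S/\sqrt{\dim\C}$ is unitary
\cite[\S3.1]{BK}. Following \cite{ABCPT}, let $P$ be the simple object whose
character is $\FP$. Then
\begin{equation}\label{eq:FP}
\Tr(c^2_{P,P})=d_P\FP(P),\qquad \dim(\C)=d_P^2\FP(\C),
\end{equation}
the second identity being the squared length of the row of $P$.

\section{The trace argument}\label{sec:trace}

In this section $X$ is a simple object for which every $G_{X,n}$ is bounded, and
$d=d_X$, $f=\FP(X)$. The closure of $G_{X,n}$ is compact, so it preserves an
inner product on each space $\Hom(w,X^{\otimes n})$. The linear span $A_n$ of
$G_{X,n}$ is therefore a finite-dimensional $C^*$-algebra in which
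$\beta^\dagger=\beta^{-1}$ for each braid $\beta$. Adding identity strands on
either side sends braids to braids, and so defines $*$-homomorphisms
$A_m\to A_n$.

\begin{lemma}[Trace bound]\label{lem:bound}
If $u\in A_m$ is unitary, then $|\Tr(u)|\le|d|f^{m-1}$.
\end{lemma}

\begin{proof}
Let $n=k(m-1)+1$, and let $u_j\in A_n$ be the copy of $u$ on the strands
$(j-1)(m-1)+1,\dots,j(m-1)+1$. The product $u_1\cdots u_k$ is unitary, so
by~\eqref{eq:trace}
\[
|\Tr(u_1\cdots u_k)|\le\sum_w\FP(w)\dim\Hom(w,X^{\otimes n})=f^n.
\]
Closing all strands of $u$ but the first leaves an endomorphism of the simple
object $X$, namely the scalar $\Tr(u)/d$. Removing $u_k,u_{k-1},\dots$ in turn
in this way gives $\Tr(u_1\cdots u_k)=d\,(\Tr(u)/d)^k$. Hence
$|\Tr(u)/d|\le(f/|d|)^{1/k}f^{m-1}$ for every $k$.
\end{proof}

\begin{lemma}[Saturation]\label{lem:sat}
If $\Tr(c^2_{X,X})=df$, then $d^2=f^2$.
\end{lemma}

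\begin{proof}
Write $A_3=\bigoplus_r\End(E_r)$, where the $E_r$ are irreducible representations
of $B_3$. By~\eqref{eq:trace}, the restriction of $\Tr$ to $A_3$ is
$\sum_rt_r\tr_{E_r}$ with real weights $t_r$. Applying Lemma~\ref{lem:bound} to a
unitary that acts on $E_r$ by the sign of $t_r$ whenever $t_r\ne0$, we find
\[
\sum_r|t_r|\dim E_r\le|d|f^2 .
\]
Let $a=\sigma_1^2$ and $b=\sigma_2^2$, as in \S\ref{ssec:four}. Closing the third
strand gives $\Tr(ab)=\Tr(c^2_{X,X})^2/d=df^2$. As $ab$ is unitary, this is
possible only if $|\tr_{E_r}(ab)|=\dim E_r$ whenever $t_r\ne0$. On such an $E_r$,
the operator $ab$ is a scalar. Then $b$ commutes with $\sigma_1$ as well as
$\sigma_2$, so it is a scalar too. Since $a$ is conjugate to $b$, we have $a=b$
on $E_r$. Therefore $\Tr(ab^{-1})=\Tr(\id)=d^3$.

On the other hand, $c^2_{X,X}$ has finite order and the dimensions are real, so
its inverse has the complex conjugate trace, which is again $df$. Closing the
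third strand now gives $\Tr(ab^{-1})=df^2$.
\end{proof}

\begin{proposition}\label{prop:pu}
If $G_{P,n}$ is bounded for every $n$, then $\C$ is pseudo-unitary.
\end{proposition}

\begin{proof}
By~\eqref{eq:FP} and Lemma~\ref{lem:sat}, $d_P^2=\FP(P)^2\ge1$. So
$\dim(\C)\ge\FP(\C)$, and the reverse inequality always holds.
\end{proof}

\section{The degeneration argument}\label{sec:degen}

Assume $n\ge1$ and $2g-3+n>0$. Forgetting the $i$-th point gives a surjection
$\Gamma_{g,n}\to\Gamma_{g,n-1}$, whose kernel $\Pi_i$ is the $i$-th
\emph{point-pushing subgroup}. The next result holds for arbitrary
representations, quantum or not.

\begin{proposition}[Degeneration]\label{prop:degen}
Let $K$ be a local field of characteristic zero, and let
$\tau:\Gamma_{g,n}\to\GL_r(K)$ be a semisimple representation sending Dehn twists
to elements of finite order. If $\tau(\Gamma_S)$ is bounded for every four-holed
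sphere $S$, then every $\tau(\Pi_i)$ is bounded.
\end{proposition}

\begin{proof}
We may take $i=n$. If $(g,n)=(0,4)$ there is nothing to prove, so assume that
$\Mbar_{g,n-1}$ has positive dimension. By Selberg's lemma, $\Gamma_{g,n}$ has a
torsion-free normal subgroup $\Gamma'$ of finite index such that $\tau(\Gamma')$
is torsion-free. The quotient $U$ of Teichm\"uller space by $\Gamma'$ is a smooth
variety, finite over $M_{g,n}$. Let $\overline U$ be the normalisation of
$\Mbar_{g,n}$ in $U$, and let $\Y\to\overline U$ be a projective resolution that
is an isomorphism over $U$.

Recall the topology of $\Mbar_{g,n}$ near its boundary \cite[Chapter~XV]{ACG}.
Consider the stratum obtained by pinching a multicurve $\mu$. Loops in the
interior that stay close to this stratum represent elements of the stabiliser of
$\mu$. Those that stay close to a single point of it form a finite extension of
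the abelian group generated by the twists about $\mu$. The latter group has
finite image under $\tau$, so its intersection with $\Gamma'$ has trivial image.
Hence the local system $\tau$ on $U$ extends to $\overline U$. Its pull-back to
$\Y$ has monodromy group $\tau(\Gamma')$ and is semisimple. Let $\omega$ be the
class given by Proposition~\ref{prop:class}.

Let $q:\Mbar_{g,n}\to\Mbar_{g,n-1}$ be the forgetful map, and let
$o\in\Mbar_{g,n-1}$ be a maximally degenerate stable curve. We claim that
$\omega$ has degree zero on every irreducible curve $C\subset\Y$ lying over
$q^{-1}(o)$. If $C$ maps to a point of $\Mbar_{g,n}$, it maps to a point of
$\overline U$, and the monodromy along $C$ is trivial. Otherwise a dense open
subset of $C$ maps to a stratum in which the last point moves on one component of
$o$. The corresponding multicurve $\mu$ cuts $\Sigma$ into pairs of pants and one
four-holed sphere $S$. The monodromy along $C$ lies in the image of the
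stabiliser of $\mu$. This stabiliser has a subgroup of finite index generated by
$\Gamma_S$ and the twists about $\mu$, which are central in that subgroup. Its
image is therefore bounded, and the claim follows.

Choose an irreducible curve $B\subseteq\Mbar_{g,n-1}$ that contains $o$ and meets
$M_{g,n-1}$. The fibres of $U\to M_{g,n-1}$ are curves, so the preimage of $B$ in
$U$ has a two-dimensional component dominating $B$. Resolving its closure in $\Y$
gives a smooth projective surface fibred over the normalisation of $B$. By the
claim, $\omega$ has degree zero on a fibre above $o$. All fibres are homologous
and $\omega$ has non-negative degree on curves, so $\omega$ has degree zero on
every component of a general fibre. The monodromy along such a component is
bounded.

One such component is the completion of a component of a fibre of
$U\to M_{g,n-1}$. The latter is the quotient of a fibre of the forgetful map of
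Teichm\"uller spaces by its stabiliser in $\Gamma'$, and this stabiliser contains
$\Pi_n\cap\Gamma'$. Thus $\tau(\Pi_n\cap\Gamma')$ is bounded, and so is
$\tau(\Pi_n)$.
\end{proof}

\begin{corollary}\label{cor:braids}
Suppose that all four-point representations of $\C$ are bounded at a place $v$.
\begin{enumerate}
\item Every $G_{X,n}$ is bounded at $v$.
\item For $g\ge2$, every $\rho_{g,\bx}$ is bounded at $v$ on the kernel of
$\Gamma_{g,n}\to\Gamma_g$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \S\ref{ssec:four}, Proposition~\ref{prop:degen} applies to the conjugation
action on $\End(V_g(\bx))$ over $\K_v$. So $\rho_{g,\bx}$ is bounded on each
$\Pi_i$. These are normal subgroups, and by induction on $n$ they generate the
kernel in~(2). This proves~(2).

In genus zero they generate the whole group. The pure braid group thus has
bounded projective image on each $\Hom(w,x_1\otimes\cdots\otimes x_n)$. Its
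linear image is generated by elements of finite order, so it is bounded as well.
Decomposing $X$ into simple objects shows that the pure braid group acts
boundedly on $X^{\otimes n}$, and it has finite index in $B_n$.
\end{proof}

\section{The reflection argument}\label{sec:reflect}

Let $T$ be the direct sum of the simple objects, one from each isomorphism class.
Objects $X_1,\dots,X_n$ determine a local system on the space of configurations
$(z_1,\dots,z_n)$ in $\mathbb C$. It is trivialised over the real chamber
$z_1<\dots<z_n$ with fibre $\Hom(T,X_1\otimes\cdots\otimes X_n)$, and its
monodromy is the pure braid action. Restricting to $z_1=0$ and $z_n=1$ gives a
semisimple local system $L(X_1,\dots,X_n)$ on $M_{0,n+1}$. Its monodromy around
each boundary divisor has order dividing $N$.

We need only $n=3$ and $n=4$. In these cases let $\Y_n\to\Mbar_{0,n+1}$ be the
branched cover with group $H_1(M_{0,n+1},\Z/N)$. Then $\Y_3$ is a Fermat curve.
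The surface $\Y_4$ is also smooth \cite{Hi}: two boundary curves that cross have
meridians forming part of a basis of $H_1(M_{0,5},\Z)$, so the cover has the
local form $(s,t)\mapsto(s^N,t^N)$ there. The pull-back of $L(X_1,\dots,X_n)$
extends to $\Y_n$. The forms $\Psi$ and $\alpha$ of \S\ref{ssec:harmonic} are
invariant under the covering group, because they are canonical, and so they
descend to $M_{0,n+1}$.

The local system $L(X,Y,Z)$ on $\mathbb C\setminus\{0,1\}$ has monodromies $a$
and $b$ around $0$ and $1$. Using its trivialisation over the interval, put
\[
\xi_{X,Y,Z}=\int_0^1\alpha_{L(X,Y,Z)} .
\]
The integral converges because $\alpha$ is smooth on $\Y_3$. Since $\alpha$
commutes with morphisms of local systems, $\xi_{X,Y,Z}$ is an element of
$\End(X\otimes Y\otimes Z)$ that is natural in all three objects. For simple
$x,y,z$, it vanishes on $\Hom(w,x\otimes y\otimes z)$ whenever that four-point
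representation is bounded.

\begin{lemma}[Cocycle]\label{lem:cocycle}
For all objects $X,Y,Z,W$,
\begin{equation}\label{eq:cocycle}
\xi_{X,Y,Z}\otimes\id+\xi_{X,YZ,W}+\id\otimes\xi_{Y,Z,W}
=\xi_{XY,Z,W}+\xi_{X,Y,ZW}.
\end{equation}
\end{lemma}

\begin{proof}
The closure of the chamber $0<z_2<z_3<1$ in $\Mbar_{0,5}$ is a pentagon, whose
vertices are the five bracketings of $X\otimes Y\otimes Z\otimes W$. It lifts to
a smooth pentagon in $\Y_4$, over which $L=L(X,Y,Z,W)$ is trivialised. As
$\nabla\alpha_L=0$, the integral of $\alpha_L$ around its boundary is zero. We
show that the five edges contribute the five terms of~\eqref{eq:cocycle}.

Each edge is the interval $[0,1]$ in a boundary curve isomorphic to
$\Mbar_{0,4}$. This curve describes the relative motion of three points or
clusters of points. For the five edges, the corresponding triples of objects are
\[
(X,Y,Z),\quad(X,YZ,W),\quad(Y,Z,W),\quad(XY,Z,W),\quad(X,Y,ZW).
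\]
Let $L'$ be the local system on $\mathbb C\setminus\{0,1\}$ with the same fibre
as $L$ and with the monodromies $a,b$ of the triple, tensored with an identity in
the first and third cases. By naturality, the integral of $\alpha_{L'}$ over
$[0,1]$ is the corresponding term of~\eqref{eq:cocycle}.

Let $C\subset\Y_4$ be the curve containing the lifted edge. Take a loop in $C$
that avoids the other boundary curves, and push it off the boundary. In the
resulting braid the triple moves along the image of the loop in $M_{0,4}$, while
the colliding cluster and the whole configuration make some number of full turns.
These full turns generate a finite group that commutes with $a$ and $b$. So the
monodromy of $L|_C$ agrees with that of $L'$ on a subgroup of finite index. On a
finite branched cover of $C$ the two local systems are thus identified by the
identity map of the fibre. Since $\alpha$ commutes with holomorphic pull-back,
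$\alpha_L$ and $\alpha_{L'}$ agree along the edge.
\end{proof}

The integral $\xi$ also controls the whole form $\Psi$.

\begin{lemma}[Exactness]\label{lem:exact}
Let $L$ be the local system of a four-point representation. Suppose that $\xi$
acts on its fibre as $Q_1-Q_0$, where $Q_0$ commutes with $a$ and $Q_1$ commutes
with $b$. Then $\End(L)$ has a $D$-parallel section $R$ on $\Y_3$ with
$[\Psi,R]=\alpha$. If $Q_0=0$, then $L$ is bounded.
\end{lemma}

\begin{proof}
Put $Q(z)=Q_0+\int_0^z\alpha$ on the interval. Near $0$, the integral defines a
single-valued section of $\End(L)$, since $\alpha$ is smooth and invariant on the
local cover. The flat section $Q_0$ is single-valued there too. The same holds
near $1$, where $Q(z)=Q_1+\int_1^z\alpha$. The loops around $0$ and $1$ generate
the fundamental group, so $Q$ continues to a global section with
$\nabla Q=\alpha$. Its pull-back extends smoothly to $\Y_3$, because $\alpha$ has
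smooth local primitives.

Write $Q=H+R$ with $H$ self-adjoint and $R$ skew-adjoint. In a holomorphic
coordinate $t_1+it_2$ we have $\alpha_1=\Psi_2$ and $\alpha_2=-\Psi_1$, and the
equation $D\phi=0$ says that $\sum_jD_j\Psi_j=\sum_jD_j\alpha_j=0$. The
self-adjoint and skew-adjoint parts of $\nabla Q=\alpha$ are
\[
D_jH+[\Psi_j,R]=\alpha_j,\qquad D_jR+[\Psi_j,H]=0 .
\]
Differentiating the first equation and using the second gives
\[
\sum_jD_jD_jH=\sum_j[\Psi_j,[\Psi_j,H]].
\]
Pairing with $H$ and integrating over $\Y_3$, we obtain
$-\|DH\|^2=\|[\Psi,H]\|^2$. Both sides therefore vanish, so $DR=0$ and
$[\Psi,R]=\alpha$. If $Q_0=0$, the parallel section $R$ vanishes at a point above
$0$. Then $R=0$, and hence $\Psi=0$.
\end{proof}

Let $e_X:X^*\otimes X\to\one$ be the evaluation. We identify $(X\otimes Y)^*$
with $Y^*\otimes X^*$, so that $e_{XY}=e_Y(\id\otimes e_X\otimes\id)$. The dual of
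$u\in\End(X)$ is characterised by $e_X(u^*\otimes\id)=e_X(\id\otimes u)$.

\begin{lemma}[Reflection]\label{lem:reflect}
For all objects $X,Y,Z$, we have $\xi_{Z^*,Y^*,X^*}=-(\xi_{X,Y,Z})^*$.
\end{lemma}

\begin{proof}
Put $L=L(X,Y,Z)$ and $L'=L(Z^*,Y^*,X^*)$. Duality identifies the fibre of $L'$
with the dual of the fibre of $L$, and $u^*$ acts as the transpose of $u$. Since
$(c^2_{X,Y})^*=c^2_{Y^*,X^*}$, the monodromies of $L'$ around $0$ and $1$ are
$b^t$ and $a^t$. The map $\kappa(z)=1-\bar z$ exchanges $0$ and $1$ and reverses
the direction of the loops around them. Hence $\kappa^*L'=L^\vee$, and
$\kappa^*\Psi_{L'}=-\Psi_L^t$. As $\kappa$ is antiholomorphic, it anticommutes
with $J$, so $\kappa^*\alpha_{L'}=\alpha_L^t$. Finally, $\kappa$ reverses the
interval $[0,1]$, which gives the sign.
\end{proof}

\begin{proposition}\label{prop:diagonal}
If the diagonal four-point representations of $\C$ are bounded, then all its
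four-point representations are bounded.
\end{proposition}

\begin{proof}
We have three vanishing statements:
\begin{enumerate}
\item[(i)] $\xi_{\one,Y,Z}=0$;
\item[(ii)] $h\circ\xi_{X,Y,Z}=0$ for every morphism
$h:X\otimes Y\otimes Z\to\one$;
\item[(iii)] $(e_X\otimes\id_Y)\circ\xi_{X^*,X,Y}=0$.
\end{enumerate}
By naturality it suffices to check them for simple objects. In~(i) the monodromy
group is finite cyclic. In~(ii), $a$ and $b$ act on
$\Hom(\one,X\otimes Y\otimes Z)$ by roots of unity. In~(iii), only the action of
$\xi$ on $\Hom(Y,X^*\otimes X\otimes Y)$ matters, and this representation is
bounded by hypothesis.

We now use~\eqref{eq:cocycle} three times. First take the objects $(X^*,X,Y,Z)$
and compose with $e_X\otimes\id$. The first and last terms vanish by~(iii), and
the fourth by naturality and~(i). Thus
\[
(e_X\otimes\id)(\id\otimes\xi_{X,Y,Z})=-(e_X\otimes\id)\,\xi_{X^*,XY,Z}.
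\]
Next take $(Y^*,X^*,XY,Z)$ and compose with $e_{XY}\otimes\id$. The first term
vanishes by~(ii) and the fourth by~(iii). In the second, naturality lets us move
$e_X$ past $\xi$, which leaves $(e_Y\otimes\id)\,\xi_{Y^*,Y,Z}=0$. Thus
\[
(e_{XY}\otimes\id)(\id\otimes\xi_{X^*,XY,Z})
=(e_{XY}\otimes\id)\,\xi_{Y^*,X^*,XYZ}.
\]
Finally take $(Z^*,Y^*,X^*,XYZ)$ and compose with $e_{XYZ}$. The second, fourth
and last terms vanish by~(ii). Thus
\[
e_{XYZ}(\xi_{Z^*,Y^*,X^*}\otimes\id)=-e_{XYZ}(\id\otimes\xi_{Y^*,X^*,XYZ}).
\]
The morphism $e_{XYZ}$ factors through both $\id\otimes e_X\otimes\id$ and
$\id\otimes e_{XY}\otimes\id$. The three identities therefore combine to give
\[
e_{XYZ}(\id\otimes\xi_{X,Y,Z})=e_{XYZ}(\xi_{Z^*,Y^*,X^*}\otimes\id),
\]
that is, $\xi_{Z^*,Y^*,X^*}=(\xi_{X,Y,Z})^*$. Comparing with
Lemma~\ref{lem:reflect} shows that $\xi=0$. Now apply Lemma~\ref{lem:exact} with
$Q_0=Q_1=0$.
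\end{proof}

The free subgroups in Theorem~\ref{thm:main} come from one more consequence of
the cocycle identity.

\begin{proposition}\label{prop:solvable}
A four-point representation with virtually solvable image is bounded.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:cocycle} says that $\xi$ is a Davydov--Yetter $3$-cocycle of
the identity functor. This cohomology vanishes in positive degrees
\cite[Theorem~2.27]{ENO}. So there are natural endomorphisms $p_{X,Y}$ of
$X\otimes Y$ with $\xi_{X,Y,Z}=Q_1-Q_0$, where
\[
Q_0=p_{X,Y}\otimes\id+p_{XY,Z},\qquad Q_1=\id\otimes p_{Y,Z}+p_{X,YZ}.
\]
By naturality and the identity
$c^2_{X,Y}=\theta_{XY}(\theta_X\otimes\theta_Y)^{-1}$, the operator $Q_0$
commutes with $a$, and $Q_1$ commutes with $b$. Lemma~\ref{lem:exact} gives a
section $R$ with $[\Psi,R]=\alpha$.

A semisimple representation with virtually solvable image is diagonalisable on a
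subgroup of finite index. On a finite cover the local system is thus a sum of
local systems of rank one, so the values of $\Psi$ commute with one another.
Hence $\tr(\alpha_j^2)=\tr(\alpha_j[\Psi_j,R])=0$ for $j=1,2$. As $\alpha_j$ is
self-adjoint, $\alpha=0$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proposition}\label{prop:chain}
If the diagonal four-point representations of $\C$ are bounded, then $\C$ is
pseudo-unitary.
\end{proposition}

\begin{proof}
All four-point representations are bounded by Proposition~\ref{prop:diagonal}.
Every $G_{X,n}$ is then bounded by Corollary~\ref{cor:braids}, and
Proposition~\ref{prop:pu} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(2) follows from Lemma~\ref{lem:restrict} and Proposition~\ref{prop:chain}.

For part~(1), suppose that $\rho_g(\Gamma_g)$ has no non-abelian free subgroup.
It is virtually solvable by the Tits alternative \cite{Ti}. By
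Lemma~\ref{lem:restrict}, the diagonal four-point representations of $\C$ have
virtually solvable image, and the same is then true for every conjugate
$\C^\sigma$. Propositions~\ref{prop:solvable} and~\ref{prop:chain}, applied to
$\C^\sigma$, show that it is pseudo-unitary. So $\sigma(\dim\C)=\FP(\C)$ for every
embedding $\sigma$ of $\K$. It follows that the algebraic integer $\FP(\C)$ is
rational.
\end{proof}

\section{Higher genus and consequences}\label{sec:higher}

Corollary~\ref{cor:braids} controls the braid groups of a surface, but not its
mapping class group. To pass from one to the other, we write every operator on
$V_g$ in terms of surface braids.

A coloured ribbon graph $\Lambda\subset\Sigma\times[0,1]$ defines an operator
$\langle\Lambda\rangle$ between the spaces of the two ends. Let $g\ge2$ and let
$\Sigma$ have no marked points. Fix a disc $\Delta\subset\Sigma$. Call
\[
\eta'\circ\langle\beta\rangle\circ\eta\in\End(V_g)
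\]
a \emph{plat operator} if $\beta$ is a framed pure braid in $\Sigma\times[0,1]$
with endpoints in $\Delta$ and simple colours $x_1,\dots,x_n$, and
$\eta,\eta'$ are given by coupons in $\Delta$ coloured by morphisms from $\one$
to $x_1\otimes\cdots\otimes x_n$ and back.

\begin{lemma}\label{lem:plat}
The plat operators with coupons defined over $\K$ span $\End(V_g)$.
\end{lemma}

\begin{proof}
The space $\End(V_g)$ belongs to the boundary of $\Sigma\times[0,1]$, and is
spanned by the invariants of pairs of handlebodies containing coloured ribbon
graphs \cite[Chapter~IV]{Tu}. Taking the connected sum of the two handlebodies
multiplies the invariant by a nonzero scalar. The resulting manifold is obtained
from $\Sigma\times[0,1]$ by surgery on a link, and surgery may be replaced by
giving this link the Kirby colour. So the operators $\langle\Lambda\rangle$ span
$\End(V_g)$; this argument is that of \cite{BHMV}.

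Given $\Lambda$, drag all its coupons and local minima to the bottom of
$\Delta\times[0,1]$, and then all local maxima to the top. What remains between
them is a framed braid. It can be made pure by absorbing a braid supported over
$\Delta$ into the upper coupon. Decomposing the colours into simple objects and
expanding the two coupons in bases defined over $\K$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:surfaces}
If all four-point representations are bounded at a place $v$, then every
$\rho_{g,\bx}$ is bounded at $v$.
\end{proposition}

\begin{proof}
First let $\Sigma$ have genus $g\ge2$ and no marked points. Represent an element
of $\Gamma_g$ by a diffeomorphism $\varphi$ that fixes $\Delta$ pointwise. By
naturality of the invariants,
\[
\rho_g(\varphi)\,\eta'\langle\beta\rangle\eta\,\rho_g(\varphi)^{-1}
=\eta'\langle\varphi(\beta)\rangle\eta .
\]
The projective class of $\langle\varphi(\beta)\rangle$ on $V_g(\bx)$ comes from
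the kernel of $\Gamma_{g,n}\to\Gamma_g$. By Corollary~\ref{cor:braids}, it stays
in a bounded set as $\varphi$ varies. Its determinant is constant, because
$\langle\varphi(\beta)\rangle$ is conjugate to $\langle\beta\rangle$. So every
plat operator has a bounded orbit under conjugation. By Lemma~\ref{lem:plat},
$\rho_g$ is bounded at $v$.

Now consider any labelled surface with nonzero space. Adding a point labelled
$\one$ if necessary, we may assume that it has marked points. Remove discs around
them, glue on the mirror image, and add handles to the mirror half until the
genus is at least two. The mirror half has a nonzero space with the dual labels.
By factorisation, boundedness passes from the closed surface to the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Condition~(d) contains~(c). It also implies~(b), since each pure braid group then
has finite projective image, with determinants that are roots of unity in $\K$.
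Clearly~(b) implies~(a).

Each of~(a) and~(c) implies that all four-point representations have finite
image: for~(a) take $X=T$, and for~(c) use Lemma~\ref{lem:restrict}. They are then
bounded at every place of $\K$. By Proposition~\ref{prop:surfaces}, so is every
$\rho_{g,\bx}$, and~(d) follows from \S\ref{ssec:places}.
\end{proof}

Property F quantifies over all numbers of strands. The theorem replaces it by a
finite computation.

\begin{corollary}
There is an algorithm that, given the associativity and braiding matrices of a
modular category over a number field, decides whether it has property F, and
whether $\rho_g$ has finite image for $g\ge3$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:equiv} and its proof, both properties are equivalent to
finiteness of the four-point representations. There are finitely many of these,
each generated by two explicit matrices. Finiteness of a finitely generated
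matrix group over a number field is decidable \cite{BBR}.
\end{proof}

For boundedness over $\mathbb C$, genus two can be included.

\begin{corollary}\label{cor:bounded}
If $\rho_g$ is bounded for one $g\ge2$, then the representations of all braid
groups and all labelled surfaces are bounded.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:restrict}, Proposition~\ref{prop:diagonal},
Corollary~\ref{cor:braids} and Proposition~\ref{prop:surfaces}.
\end{proof}

\begin{remark}
The reflection argument works only at archimedean places. Finite image in genus
two therefore gives weak integrality, and boundedness of all the representations
of every Galois conjugate, but we do not show that it gives condition~(d).
\end{remark}

Three strands cannot be replaced by two, since $G_{X,2}$ is always finite. Nor is
it enough in~(a) to test one simple object that generates $\C$: the fundamental
object of $SU(2)$ at level $8$ has finite image on three strands and infinite
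image on four \cite{Jo}.

\end{document}
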